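\documentclass[journal,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{example}{Example}[section]

\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\eH}{\mathsf{H}}
\newcommand{\eI}{\mathsf{I}}
\newcommand{\In}{{\rm In}}
\newcommand{\Out}{{\rm Out}}
\newcommand{\tail}{{\rm tail}}
\newcommand{\head}{{\rm head}}
\newcommand{\wt}{{\rm wt}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\eqdef}{\triangleq}

\begin{document}

\title{The Linear Functions That Attain the Singleton-Like and Cut-Set Bounds in Robust Network Function Computation}
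\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sink node wishes to compute a linear function $\bx\cdot T$, $T\in\F_q^{s\times l}$, of $s$ source messages over a directed acyclic network with adversarial link errors. Wei, Xu and Ge showed that the Singleton-like bound for this problem is attained in every network when $l=1$ or $l=s$. We determine all target functions with this property: the columns of $T$ must generate an MDS code of dimension $1$, $s-1$ or $s$. For these functions, we give optimal codes that can be constructed in expected polynomial time and decoded in polynomial time, and we show that the robust computing capacity equals the cut-set bound over every finite field. For every other $T$, the Singleton-like bound is not attained in some three-layer network, and there is a network in which even nonlinear codes stay bounded away from the cut-set bound. The same classification holds for the strong-partition bound on the error-free capacity. We also characterize the functions for which the min-cut condition guarantees a linear solution of rate one, completing a result of Appuswamy and Franceschetti.
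\end{abstract}

\begin{IEEEkeywords}
Linear network coding, network function computation, error correction, cut-set bound, MDS codes
\end{IEEEkeywords}

\section{Introduction}

In network function computation, a sink node asks for a function of the messages held by several source nodes, and the intermediate nodes may encode what they receive \cite{AFKZ11}. When some links are corrupted, redundancy has to be spread over the links, as in network error correction \cite{YC06}. Wei, Xu and Ge \cite{WXG23} combined the two problems. They proved a cut-set bound on the \emph{robust computing capacity}, and a Singleton-like bound on the distance of a linear network code that computes $f(\bx)=\bx\cdot T$, where $T\in\F_q^{s\times l}$.

In \cite{WXG24}, the same authors showed that the Singleton-like bound is attained in every network if $l\in\{1,s\}$ and the field is large. This gives the cut-set bound for $l=1$ and its integral part for $l=s$. Their general decoder is an exhaustive search, and they left the range $2\le l\le s-1$ open, even for three-layer networks. Zhou and Fu \cite{ZF26} have since sharpened both bounds and determined the capacity for invertible $T$. That case is also a multi-source error-correction problem, for which Dikaliotis et al. \cite{Dik11} gave capacity-achieving codes with decoding time exponential in $s$.

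The intermediate range has not been settled in the error-free model either. Appuswamy and Franceschetti \cite{AF14} proved that the min-cut condition guarantees a linear solution of rate one if $T$ generates an MDS code of dimension $s-1$, and that it does not if the systematic form of $T$ has a zero in its parity part. Guang et al. \cite{GYYL19} strengthened the negative result by means of their \emph{strong-partition bound}, which applies to nonlinear codes. That bound is itself not tight in some three-source examples \cite{GSZ25}, and its tightness for $2\le l\le s-2$ is listed as open in \cite[Remark~1]{ZF26}. On the positive side, Xu and Ge \cite{XG26} achieved the cut-set bound, or its integral part, for MDS targets over cyclic three-layer networks.

In this paper, we determine exactly which $T$ attain these bounds in all networks. Call $T$ \emph{MDS} if any $l$ of its rows are linearly independent, and \emph{trivial MDS} if in addition $l\in\{1,s-1,s\}$. Our contributions are as follows.
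\begin{enumerate}
\item In Section~\ref{Sec:construction}, one construction attains the Singleton-like bound for all trivial MDS matrices, in every network and at every rate. The case $l=s-1$ is new. Over a suitable extension field, the codes can be found in expected polynomial time and decoded in polynomial time, for any number of sources.
\item In Section~\ref{Sec:converse}, we show that every other $T$ fails to attain the Singleton-like bound in some three-layer network, at every rate $k\ge2$ and for every value of the bound.
\item In Section~\ref{Sec:capacity}, we show that the robust computing capacity equals the cut-set bound in all networks if and only if $T$ is trivial MDS. The converse covers nonlinear codes of any block length. Without errors, it also applies to the strong-partition bound.
\item In Section~\ref{Sec:rateone}, we complete the rate-one problem of \cite{AF14}. Its answer is different and involves higher-order MDS codes.
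\end{enumerate}
Section~\ref{Sec:application} gives the consequences for distributed computing.

\section{Preliminary}\label{Sec:prelim}

\subsection{Robust network function computation model}

We use the model of \cite{WXG23,WXG24}. A network $\cN$ is a directed acyclic multigraph with link set $\cE$, a set $S=\{\sigma_1,\ldots,\sigma_s\}$ of source nodes without incoming links, and a sink $\gamma$ that can be reached from every node. We identify $S$ with $[s]\eqdef\{1,\ldots,s\}$ and put $m\eqdef|\In(\gamma)|$. In a \emph{three-layer network}, every link joins a source to a middle node or a middle node to $\gamma$, and there are no parallel links.

Throughout, $T\in\F_q^{s\times l}$ has full column rank and nonzero rows $\bt_1,\ldots,\bt_s$. This loses nothing, since a source with a zero row can be discarded. For $I\subseteq[s]$, let $r(I)$ be the rank of $\{\bt_i:i\in I\}$, and let $g(I)$ be the least number of links whose deletion separates all sources in $I$ from $\gamma$.

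In a $(k,n)$ network code, each $\sigma_i$ holds $\bx_i\in\F_q^k$, and each link carries an element of $\F_q^n$ that is an arbitrary function of what its tail knows. The sink must output $\bx(T\otimes I_k)$, where $\bx=(\bx_1,\ldots,\bx_s)$. The robust computing capacity $C(\cN,T,\tau)$ is the supremum of $k/n$ over the codes that always succeed when at most $\tau$ links are corrupted.

By a \emph{linear code of rate $k$ over $\F$} we mean a scalar linear $(k,1)$ code whose alphabet is a finite extension $\F$ of $\F_q$, possibly $\F_q$ itself. It consists of a transfer matrix $K\in\F^{\cE\times\cE}$, with $K_{d,e}=0$ unless $\head(d)=\tail(e)$, and source encoding matrices $B_i\in\F^{k\times\cE}$ supported on the columns in $\Out(\sigma_i)$. Let $\Pi_\rho$ be the $0$-$1$ matrix that selects the columns in $\rho\subseteq\cE$. Put $G\eqdef(\Id-K)^{-1}\Pi_{\In(\gamma)}$, and let $F$ have block rows $B_1G,\ldots,B_sG$. Under an error vector $\bz\in\F^\cE$, the sink receives $\bx F+\bz G$. The minimum distance of the code $\cC$ is
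\[
d_{\min}(\cC,T,k)\eqdef\min\{\wt(\bz):\bz G=\bx F\text{ for some $\bx$ with }\bx(T\otimes I_k)\ne0\}.
\]
The code is robust to $\tau$ errors if and only if $d_{\min}(\cC,T,k)\ge2\tau+1$ \cite{WXG23}.

\subsection{Upper bounds and the main result}

The Singleton-like bound and the cut-set bound of \cite{WXG23}, see also \cite{WXG24}, state that
\begin{align}
d_{\min}(\cC,T,k)&\le\delta(\cN,T,k)+1, &\delta(\cN,T,k)&\eqdef\min_{I\ne\varnothing}\{g(I)-k\,r(I)\},\label{eq:sing}\\
C(\cN,T,\tau)&\le\overline C(\cN,T,\tau), &\overline C(\cN,T,\tau)&\eqdef\min_{I\ne\varnothing}\frac{g(I)-2\tau}{r(I)}.\label{eq:cut}
\end{align}
In \eqref{eq:sing}, $\cC$ is any linear code that computes the target function. In \eqref{eq:cut}, and whenever we discuss capacity, we assume that $g(\{i\})>2\tau$ for all $i$. The original statements minimize over cuts $C\subseteq\cE$, with $|C|$ and $r(I_C)$ in place of $g(I)$ and $r(I)$, where $I_C\neq\varnothing$ is the set of sources that $C$ separates from $\gamma$. The two forms agree, because $|C|\ge g(I_C)$, and a minimum cut for $I$ has $I_C\supseteq I$.

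A partition $\cP=\{C_1,\ldots,C_t\}$ of a cut $C$ is \emph{strong} if each $I_{C_a}$ is nonempty and no source in $I_{C_a}$ can reach a link of $C_b$ for $b\ne a$. The sets $I_{C_a}$ are then disjoint. For linear functions, the strong-partition bound of \cite{GYYL19} reads as follows \cite[Theorem~III.3]{ZF26}:
\begin{equation}\label{eq:strong}
C(\cN,T,0)\le\min_{C,\cP}\frac{|C|}{R_T(\cP)},\qquad R_T(\cP)\eqdef r(I_C)+\sum_a r(I_{C_a})-r\Big(\bigcup_a I_{C_a}\Big).
\end{equation}
The partitions with $t=1$ show that this bound is at most $\overline C(\cN,T,0)$.

\begin{thm}\label{thm:main}
Fix integers $k\ge2$, $\delta\ge0$ and $\tau\ge0$. For every prime power $q$ and every $T$ as above, the following are equivalent.
\begin{enumerate}
\item[(a)] $T$ is trivial MDS.
\item[(b)] Every network with $\delta(\cN,T,k)=\delta$ has a linear code $\cC$, over some finite extension of $\F_q$, with $d_{\min}(\cC,T,k)=\delta+1$.
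\item[(c)] Statement (b) holds for three-layer networks.
\item[(d)] $C(\cN,T,\tau)=\overline C(\cN,T,\tau)$ for every network.
\item[(e)] The bound \eqref{eq:strong} is tight for every network.
\end{enumerate}
\end{thm}

Theorems~\ref{thm:achieve} and~\ref{thm:capacity} show that (a) implies the other statements. Theorems~\ref{thm:fail} and~\ref{thm:gap} and Corollary~\ref{cor:strong} show that all of them fail when (a) does.

\section{Computing Trivial MDS Functions Against Errors}\label{Sec:construction}

As in the construction for the sum in \cite{WXG24}, we first fix the internal coding. We then design the source coding so that all error-free outputs lie in one subspace $\{\by:\by H=0\}$ that avoids the errors. For $l>1$, this subspace must also leave enough room for any $l$ sources simultaneously. We express this requirement by determinants in $H$, and align the sources with $T$ only at the end.

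In the next two lemmas, $T$ is any MDS matrix, $0\le\delta\le\delta(\cN,T,k)$, and $\beta\eqdef l\binom sl$. Note that $\beta\le s^2$ if $T$ is trivial MDS. We use the fact that a nonzero polynomial of degree less than $|\F|$ in each variable does not vanish identically on $\F$. The first lemma is a standard application of the algebraic method of \cite{KM03,Ho06}.

\begin{lem}\label{lem:internal}
If $|\F|>\beta$, there are a transfer matrix $K$ and matrices $A_i\in\F^{(k+\delta)\times\cE}$, supported on the columns in $\Out(\sigma_i)$, such that the matrices $M_i\eqdef A_iG$ have the following property.
\begin{enumerate}
\item[(P)] For every $l$-set $L\subseteq[s]$ and $j\in L$, the first $k$ rows of all $M_i$, $i\in L$, together with the last $\delta$ rows of $M_j$, are linearly independent.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
Fix $L$ and $j$. Add an auxiliary node with $k$ links to each $\sigma_i$, $i\in L$, and $\delta$ further links to $\sigma_j$. Given a cut between this node and $\gamma$, let $I\subseteq L$ be the set of sources that keep an auxiliary link. If $I=\varnothing$, the cut contains all $lk+\delta$ auxiliary links. Otherwise, its size is at least $k(l-|I|)+g(I)\ge lk+\delta$. By Menger's theorem, there are $lk+\delta$ edge-disjoint paths to $\gamma$, one through each auxiliary link.

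Let $\rho$ be the set of their last links, and let $A$ consist of the rows of the $A_i$ that occur in (P). Since $\det(\Id-K)=1$,
\begin{equation}\label{eq:edmonds}
\det\big(A(\Id-K)^{-1}\Pi_\rho\big)=\pm\det\begin{pmatrix}\Id-K&\Pi_\rho\\ A&0\end{pmatrix}.
\end{equation}
Routing along the paths shows that this polynomial in the coding coefficients is nonzero. By the right-hand side, it has degree at most one in each variable and total degree at most $|\cE|$. Choose a point at which the product of these $\beta$ polynomials does not vanish.
\end{IEEEproof}

For $H\in\F^{m\times\delta}$, $D\in\F^{m\times lk}$ and $L=\{i_1,\ldots,i_l\}$, define the square matrix
\[
\Gamma_L(H,D)\eqdef\begin{pmatrix}M_{i_1}H&&&M_{i_1}D\\&\ddots&&\vdots\\&&M_{i_l}H&M_{i_l}D\end{pmatrix},
\]
and let $\Psi(H,D)\eqdef\prod_L\det\Gamma_L(H,D)$. The degree of $\Psi$ is at most $\beta$ in the entries of each column of $H$, and at most $\binom sl$ in those of each column of $D$.

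\begin{lem}\label{lem:psi}
If (P) holds, then $\Psi$ is a nonzero polynomial. Whenever $\Psi(H,D)\ne0$, there are $E_i\in\F^{k\times(k+\delta)}$ such that $E_iM_iH=0$ and any $l$ of the blocks $Z_i\eqdef E_iM_iD$ stack to an invertible matrix.
\end{lem}

\begin{IEEEproof}
Fix $L$ and work over the algebraic closure of $\F$. Let $M'$ consist of the first $k$ rows of all $M_i$, $i\in L$, and let $M_j''$ consist of the last $\delta$ rows of $M_j$. By (P), for each $j\in L$ the polynomial $\det(M_j''H)$ is not identically zero on the linear space $\{H:M'H=0\}$. Choose $H$ in this space with all these determinants nonzero, and choose $D$ with $M'D=I_{lk}$. After a permutation of its rows, $\Gamma_L(H,D)$ is block triangular with diagonal blocks $M_j''H$, $j\in L$, and $I_{lk}$. Hence every factor of $\Psi$ is a nonzero polynomial.

If $\Psi(H,D)\ne0$, then each $M_iH$ has rank $\delta$. Let the rows of $E_i$ be a basis of its left kernel. Multiplying the invertible matrix $\Gamma_L$ on the left by ${\rm diag}(E_i:i\in L)$ gives a matrix of rank $lk$. Its first $l\delta$ columns vanish, and its other columns form the stack of the $Z_i$, $i\in L$.
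\end{IEEEproof}

The restriction on $l$ enters in the next step. For $l=s-1$, it is a block version of the rescaling used in \cite{AF14}.

\begin{lem}\label{lem:align}
If $T$ is trivial MDS and $\Psi(H,D)\ne0$, then there are source encoding matrices and a matrix $P$ such that
\begin{equation}\label{eq:aligned}
FH=0\quad\text{and}\quad FDP=T\otimes I_k.
\end{equation}
\end{lem}

\begin{IEEEproof}
It suffices to find $P_i\in\F^{k\times k}$ and $P$ with $P_iZ_iP=\bt_i\otimes I_k$ for all $i$, since we may then take $B_i=P_iE_iA_i$. Let $Z$ be the stack of $Z_1,\ldots,Z_s$. If $l=1$, take $P_i=\bt_iZ_i^{-1}$ and $P=I_k$. If $l=s$, take $P_i=I_k$ and $P=Z^{-1}(T\otimes I_k)$.

Let $l=s-1$. The left kernel of $Z$ has dimension $k$. Let the rows of $(Y_1,\ldots,Y_s)$ be a basis of it, where $Y_i\in\F^{k\times k}$. A kernel vector that vanishes in one block is zero, because the other blocks of $Z$ form an invertible matrix. So each $Y_i$ is invertible. Since $T$ is MDS, there is a relation $\sum_ic_i\bt_i=0$ with all $c_i\ne0$. Put $P_i=c_i^{-1}Y_i$. The stack of the $P_iZ_i$ and the matrix $T\otimes I_k$ both have full column rank, and both have the row space of $(c_1I_k,\ldots,c_sI_k)$ as left kernel. They therefore have the same column space, and $P$ exists.
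\end{IEEEproof}

\begin{thm}\label{thm:achieve}
Let $T$ be trivial MDS, $k\ge1$ and $\delta=\delta(\cN,T,k)\ge0$. If $|\F|>\binom{|\cE|}{\delta}+s^2$, then there is a linear code $\cC$ over $\F$ with $d_{\min}(\cC,T,k)=\delta+1$.
\end{thm}

\begin{IEEEproof}
Fix $K$ and the $A_i$ by Lemma~\ref{lem:internal}. For each $\delta$-set $\rho\subseteq\cE$, let $G_\rho$ consist of a maximal independent set of rows of $G$ indexed by $\rho$. The determinant formed by the first ${\rm Rank}(G_\rho)$ columns of $G_\rho H$ is a nonzero polynomial of degree at most one in each entry of $H$. Choose $H$ and $D$ so that neither $\Psi$ nor any of these determinants vanishes, and apply Lemma~\ref{lem:align}.

Suppose that $\bx F=\bz G$ and $\wt(\bz)\le\delta$. Then $\bz GH=0$, so $\bz G=0$ by the choice of $H$. Thus $\bx(T\otimes I_k)=\bx FDP=0$. The distance is therefore at least $\delta+1$, and \eqref{eq:sing} gives equality.
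\end{IEEEproof}

For fast decoding, we take $H$ to define a Gabidulin code. Let $\F$ have degree $m$ over a field $\F_0$ of order $q_0$, and let $\alpha_1,\ldots,\alpha_m$ be a basis of $\F$ over $\F_0$. The \emph{rank weight} of $\by\in\F^m$ is the dimension of the $\F_0$-span of its entries. Gabidulin \cite{Gab85} proved that, for $\delta<m$ and
\begin{equation}\label{eq:gab}
H=\big(\alpha_a^{q_0^{b}}\big)_{1\le a\le m,\ 0\le b<\delta},
\end{equation}
the code $\{\by:\by H=0\}$ has minimum rank weight $\delta+1$, and errors of rank weight at most $\delta/2$ can be corrected in polynomial time. The use of these codes against link errors follows \cite{SKK08}. Halbawi, Ho and Duursma \cite{HHD14} placed up to three sources in a common Gabidulin code, and related genericity properties of these codes appear in \cite{GXYZ24}.

\begin{thm}\label{thm:efficient}
Let $T$, $k$ and $\delta$ be as in Theorem~\ref{thm:achieve}. Let $\F_0\supseteq\F_q$ have order $q_0\ge10s^2|\cE|$, and let $\F$ have degree $m$ over $\F_0$. A linear code over $\F$ of distance $\delta+1$ can be constructed in expected time polynomial in $|\cE|$ and $\log q_0$. In the presence of at most $\delta/2$ erroneous links, the sink can compute the target function in polynomial time.
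\end{thm}

\begin{IEEEproof}
Choose $K$ and the $A_i$ uniformly over $\F_0$. By \eqref{eq:edmonds} and the Schwartz--Zippel lemma, (P) fails with probability at most $s^2|\cE|/q_0$. Assume that (P) holds, and substitute \eqref{eq:gab} into $\Psi$, with the $\alpha_a$ as variables. Every exponent in $\Psi$ is less than $q_0$. By the uniqueness of expansions in base $q_0$, distinct monomials remain distinct, so the new polynomial is nonzero. Its total degree is at most $q_0^\delta+s|\cE|$, and $\delta\le m-lk<m$.

Now choose the $\alpha_a$ and $D$ uniformly over $\F$. The $\alpha_a$ are dependent over $\F_0$ with probability less than $1/(q_0-1)$. Hence, except with probability at most $(s^2|\cE|+s|\cE|+3)/q_0\le1/2$, they form a basis and $\Psi(H,D)\ne0$. We test these two conditions, which involve at most $s+1$ determinants, and start again if one of them fails. The matrices in Lemma~\ref{lem:align} are then found by Gaussian elimination.

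Since $G$ has entries in $\F_0$, the rank weight of $\bz G$ is at most $\wt(\bz)$. By \eqref{eq:aligned}, $\bx F$ lies in the Gabidulin code, so the distance is $\delta+1$. The sink recovers $\bx F$ with Gabidulin's decoder and outputs $\bx FDP$.
\end{IEEEproof}

\section{Functions That Do Not Attain the Singleton-Like Bound}\label{Sec:converse}

Our counterexamples are built from small error-free networks, which we call \emph{cores}. We first explain how a core is extended to all $s$ sources and to a prescribed distance.

Let $J\subseteq[s]$ index independent rows of $T$, and let $\bar\bt_i$ be the image of $\bt_i$ in $\F_q^l/\langle\bt_j:j\in J\rangle$. Let $Q\subseteq[s]\setminus J$ index nonzero images that span this quotient. They are the rows of a matrix $\bar T$, whose rank function we denote by $\bar r$. A core is a network $\cN_0$ with source set $Q$, with no link from a source to $\gamma$, and with $\delta(\cN_0,\bar T,k)=0$. Its \emph{$\delta$-lift} $\cN$ is obtained by adding the following:
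\begin{enumerate}
\item the sources outside $Q$;
\item $k|J|+\delta$ nodes, called \emph{hubs}, each with one link from every source and one link to $\gamma$;
\item for every link $e$ that enters $\gamma$ in $\cN_0$, one link to $\tail(e)$ from each source outside $Q\cup J$.
\end{enumerate}

\begin{lem}\label{lem:lift}
The $\delta$-lift satisfies $\delta(\cN,T,k)=\delta$. In particular, $\overline C(\cN,T,\tau)=k$ if $\delta=2\tau$.
\end{lem}

\begin{IEEEproof}
Let $g_0$ be the cut function of $\cN_0$. For nonempty $I\subseteq Q\cup J$, we have $g(I)=k|J|+\delta+g_0(I\cap Q)$ and $r(I)\le|J|+\bar r(I\cap Q)$, with equality if $J\subseteq I$. So the minimum of $g(I)-kr(I)$ over these sets is $\delta$. For any other nonempty $I$, we have $g(I)=m\ge g(Q\cup J)\ge kl+\delta$.
\end{IEEEproof}

A three-layer core is described by the sets $N_i$ of middle nodes adjacent to $\sigma_i$, and $g_0(I)=|\bigcup_{i\in I}N_i|$. Its lifts are again three-layer networks. Considering errors on the links of $\In(\gamma)$ alone, we see that a linear code of distance $\delta+1$ satisfies
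\begin{equation}\label{eq:weight}
\wt(\bx F)>\delta\quad\text{whenever}\quad\bx(T\otimes I_k)\ne0.
\end{equation}

\begin{lem}\label{lem:vectors}
Suppose that the $\delta$-lift of a three-layer core has a linear code over $\F$ that satisfies \eqref{eq:weight}. Then there are vectors $\bp_w\in\F^{(l-|J|)k}$, indexed by the middle nodes of the core, such that
\[
W_i\eqdef\bar\bt_i\otimes\F^k\subseteq\langle\bp_w:w\in N_i\rangle\qquad\text{for all }i\in Q.
\]
\end{lem}

\begin{IEEEproof}
Discard $\delta$ hubs. By \eqref{eq:weight}, the target is a linear function of the remaining coordinates of $\bx F$, say $\bx(T\otimes I_k)=\sum_w(\bx F)_w\bp_w$. Taking $\bx$ supported on the $i$-th block shows that $\bt_i\otimes\F^k$ lies in the span of the $\bp_w$ with $w$ adjacent to $\sigma_i$. The sources in $J$ are adjacent only to hubs. Hence the span of the $k|J|$ remaining hub vectors contains $\langle\bt_j:j\in J\rangle\otimes\F^k$, and equals it by dimension. Now pass to the quotient by this space.
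\end{IEEEproof}

If $T$ is not trivial MDS, we choose $J$ and $Q$ in one of two ways. We freely relabel the sources, change the basis of the quotient, and scale the rows of $T$. None of these operations affects the problem.

\emph{Type I: $T$ is not MDS.} There is a minimal dependent set $U$ of rows with $2\le|U|\le l$, say $1,2\in U$. Extend $U\setminus\{2\}$ to a basis $L$ of rows. It has an element outside $U$, say $3$. With $J=L\setminus\{1,3\}$ and $Q=\{1,2,3\}$, we may assume that
\[
\bar\bt_1=\bar\bt_2=(1,0),\qquad\bar\bt_3=(0,1).
\]

\emph{Type II: $T$ is MDS and $2\le l\le s-2$.} Let $Q=\{1,2,3,4\}$, and let $J$ consist of $l-2$ other indices. The four images are pairwise independent, so we may assume that
\[
\bar\bt_1=(1,0),\quad\bar\bt_2=(0,1),\quad\bar\bt_3=(1,1),\quad\bar\bt_4=(1,\lambda),\qquad\lambda\in\F_q\setminus\{0,1\}.
\]

\begin{thm}\label{thm:fail}
Suppose that $T$ is not trivial MDS. Let $\delta\ge0$ and $k\ge2$. Then there is a three-layer network with $\delta(\cN,T,k)=\delta$ in which no linear code of rate $k$, over any finite extension of $\F_q$, satisfies \eqref{eq:weight}. In particular, the Singleton-like bound is not attained. The same holds for $k=1$ if $T$ is not MDS or $3\le l\le s-3$.
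\end{thm}

\begin{IEEEproof}
In each case, we give a core for which the vectors of Lemma~\ref{lem:vectors} do not exist.

For Type I, we follow \cite{AF14}. Let $N_1$ and $N_2$ be disjoint $k$-sets, and let $N_3=N_1\cup N_2$. This is a core. Since $\dim W_i=k$, all $\bp_w$ lie in $W_1=W_2$, so their span does not contain $W_3$.

For Type II and $k\ge2$, take
\begin{align*}
N_1&=\{a_1,\ldots,a_k\},&N_3&=\{a_1,b_1,c_2,\ldots,c_k\},\\
N_2&=\{b_1,\ldots,b_k\},&N_4&=\{a_1,b_2,d_2,\ldots,d_k\}.
\end{align*}
Each set has at least $k$ elements, with equality for $N_1$, and the union of any two has at least $2k$. So this is a core. The $\bp_{a_j}$ form a basis of $W_1$, and the $\bp_{b_j}$ form a basis of $W_2$. Write $\bp_{a_1}=(\by,0)$ and $\bp_{b_j}=(0,\by_j)$, where $\by\ne0$ and $\by_1,\by_2$ are independent. The $k$-dimensional space $W_3$ and the plane $\langle\bp_{a_1},\bp_{b_1}\rangle$ lie in a space of dimension at most $k+1$, so they share a nonzero vector. Its two halves are equal, and hence $\by_1$ is proportional to $\by$. In the same way, $W_4$ forces $\by_2$ to be proportional to $\by$, a contradiction.

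Finally, let $T$ be MDS, $3\le l\le s-3$ and $k=1$. Take $Q=[6]$ and $|J|=l-3$. The planes $L_j=\langle\bar\bt_{2j-1},\bar\bt_{2j}\rangle$, $j\in[3]$, are distinct subspaces of $\F^3$, and the dimension of their intersection does not depend on $\F$.
\begin{enumerate}
\item If $L_1\cap L_2\cap L_3=0$, take $N_{2j-1}=N_{2j}=\{w_0,w_j\}$. Then $\bp_{w_0},\bp_{w_j}$ is a basis of $L_j$, so $\bp_{w_0}$ is a nonzero vector in all three planes.
\item Otherwise, any two of the planes meet in the same line. Take $N_{2j-1}=N_{2j}=\{w_1,w_2,w_3\}\setminus\{w_j\}$. Then $\bp_{w_1}\in L_2\cap L_3$ and $\bp_{w_2}\in L_1\cap L_3$ lie on this line, although they must span $L_3$.
\end{enumerate}
Both networks are cores, since every source has two neighbors, $|N_1\cup N_2|=2$, and any three sources have at least three neighbors.
\end{IEEEproof}

\section{Tightness of the Bounds on Robust Computing Capacity}\label{Sec:capacity}

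We now allow arbitrary $(k,n)$ codes. The positive result follows from Theorem~\ref{thm:achieve} and needs no assumption on $q$.

\begin{thm}\label{thm:capacity}
If $T$ is trivial MDS, then $C(\cN,T,\tau)=\overline C(\cN,T,\tau)$. The capacity is achieved by an $\F_q$-linear code of finite block length.
\end{thm}

\begin{IEEEproof}
Write $\overline C(\cN,T,\tau)=k/n$, and replace every link by $n$ parallel links. The new network $\cN'$ has $\delta(\cN',T,k)=\min_I\{ng(I)-kr(I)\}=2\tau n$. By Theorem~\ref{thm:achieve}, it has a linear code of rate $k$ over some $\F_{q^e}$ that is robust to $\tau n$ errors. Expand all symbols in a basis of $\F_{q^e}$ over $\F_q$. Since $T$ has entries in $\F_q$, the result is a $(ke,ne)$ code for $\cN$ that is robust to $\tau$ erroneous links.
\end{IEEEproof}

For the converse, we replace dimension by entropy. Consider the $2\tau$-lift of a core, and a $(\kappa,n)$ code for it that is robust to $\tau$ errors. By Lemma~\ref{lem:lift}, its rate is $R\eqdef\kappa/n=k-\epsilon$ for some $\epsilon\ge0$. Set the messages outside $Q\cup J$ to zero, let the others be independent and uniform on $V\eqdef\F_q^\kappa$, and run the code without errors. We measure entropy $\eH$ and mutual information $\eI$ in units of $n\log q$. Thus a link carries entropy at most $1$, and a uniform element of $V$ has entropy $R$.

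Let $Y$ be the tuple of messages that enter $\gamma$ from the core, and let $\bar f\eqdef\sum_{i\in Q}\bar\bt_i\otimes\bx_i$. Both are functions of $\bx_Q\eqdef(\bx_i:i\in Q)$.

\begin{lem}\label{lem:fano}
$\eH(\bar f\mid Y)\le|J|\epsilon$.
\end{lem}

\begin{IEEEproof}
Let $Y'$ consist of the outputs of $k|J|$ of the hubs. If two inputs give the same $(Y,Y')$, their outputs differ on at most $2\tau$ links, and can be made equal by $\tau$ errors each. So $(Y,Y')$ determines the target, and in particular $\bar f$. It follows that $(\bx_Q,Y')$ determines the target, and hence $\bx_J$, since the rows in $J$ are independent. Therefore $\eH(Y'\mid\bx_Q)\ge|J|R$, and
\[
\eH(\bar f\mid Y)=\eI(\bar f;Y'\mid Y)\le\eI(\bx_Q;Y')\le|J|k-|J|R.
\]
\end{IEEEproof}

In Theorem~\ref{thm:fail}, we showed that certain vectors are proportional. The substitute for nonlinear codes is a conditional form of the entropic Ruzsa distance \cite{Ruz09,Tao10}. For maps $\phi,\psi:V\to\F_q^n$ and independent uniform $X,X'\in V$, define
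\[
d(\phi,\psi)\eqdef\eH\big(X-X'\mid\phi(X),\psi(X')\big)-(R-1).
\]
For $c\in\F_q^*$, let $\phi^{[c]}(x)\eqdef\phi(c^{-1}x)$. Then $d$ is symmetric, and $d(\phi^{[c]},\psi^{[c]})=d(\phi,\psi)$.

\begin{lem}\label{lem:ruzsa}
For all $\phi,\psi,\chi:V\to\F_q^n$,
\begin{align}
d(\phi,\chi)&\le d(\phi,\psi)+d(\psi,\chi),\label{eq:triangle}\\
\eH(\phi(X),\chi(X))&\le1+d(\phi,\psi)+d(\psi,\chi).\label{eq:joint}
\end{align}
\end{lem}

\begin{IEEEproof}
Let $X,X',X''$ be independent, with any distributions on $V$. Each of the pairs $(X-X',X'-X'')$ and $(X,X'')$ determines $X-X''$, and together they determine all three variables. Submodularity gives Ruzsa's inequality
\[
\eH(X-X'')+\eH(X')\le\eH(X-X')+\eH(X'-X'').
\]
Take the three variables uniform and condition on $\phi(X),\psi(X'),\chi(X'')$, which preserves independence. Since $\eH(X'\mid\psi(X'))\ge R-1$, we obtain \eqref{eq:triangle}.

Next, let $Z=(X-X',\psi(X'))$. Each of $X$ and $X-X'$ is uniform and independent of $X'$. Hence
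\[
\eI(X;Z)=R-\eH(X'\mid\psi(X'))\le1,\qquad\eI(\phi(X);Z)=1-d(\phi,\psi).
\]
So $\eH(\phi(X)\mid Z)\le d(\phi,\psi)$, and likewise for $\chi$. Now \eqref{eq:joint} follows from
\[
\eH(\phi(X),\chi(X))\le\eI(X;Z)+\eH(\phi(X)\mid Z)+\eH(\chi(X)\mid Z).
\]
\end{IEEEproof}

\begin{thm}\label{thm:gap}
Suppose that $T$ is not trivial MDS, and let $\tau\ge0$. Then there is a network $\cN$ with
\[
C(\cN,T,\tau)\le\overline C(\cN,T,\tau)-\begin{cases}1/(2l-1)&\text{if $T$ is not MDS},\\ 1/\big(l(2q-1)\big)&\text{if $T$ is MDS}.\end{cases}
\]
\end{thm}

\begin{IEEEproof}
For each type, we give a core and bound $\epsilon$ from below for its $2\tau$-lift. Recall that $|J|=l-2$.

\emph{Type I.} Let $k=3$. The core has two internal nodes $v_1,v_2$. For $i=1,2$, there are three links from $\sigma_i$ to $v_i$, three from $\sigma_3$ to $v_i$, three from $v_i$ to $\gamma$, and one \emph{cross link} from $\sigma_i$ to $v_{3-i}$. The cross links will be needed in Corollary~\ref{cor:strong}. We have $g_0(I)=6$ if $3\in I$, and $g_0(I)\ge4$ for the other nonempty $I$, so this is a core.

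Let $\Theta$ consist of $Y$, $\bx_3$ and the two messages on the cross links. The pairs $(\bx_1,\bx_2)$ that are consistent with a value of $\Theta$ form a product set. Thus $\bx_1$ and $\bx_2$ are independent given $\Theta$, and $\eH(\bx_i\mid\Theta)\le\eH(\bx_1+\bx_2\mid\Theta)$ for $i=1,2$. Since $\bar f=(\bx_1+\bx_2,\bx_3)$, Lemma~\ref{lem:fano} gives
\begin{align*}
9-3\epsilon&=\eH(\Theta)+\eH(\bx_1\mid\Theta)+\eH(\bx_2\mid\Theta)\\
&\le8+\eH(\bx_3\mid Y)+2\eH(\bx_1+\bx_2\mid Y,\bx_3)\le8+2(l-2)\epsilon.
\end{align*}
Hence $\epsilon\ge1/(2l-1)$.

\emph{Type II.} Let $k=q$. The core has internal nodes $a_j,b_j,c_j,d_j$, where $j$ ranges over the integers modulo $q$, and the links
\[
\sigma_3\to c_j;\qquad\sigma_4\to d_j;\qquad\sigma_1,c_j,d_j\to a_j;\qquad\sigma_2,c_{j+1},d_j\to b_j;\qquad a_j,b_j\to\gamma.
\]
Each of $\sigma_1,\sigma_3,\sigma_4$ has $q$ edge-disjoint paths to $\gamma$ through the $a_j$, and each of $\sigma_2,\sigma_3,\sigma_4$ has $q$ such paths through the $b_j$. Given two sources, one can use the $a_j$ and the other the $b_j$. So $g_0(I)=q\min\{|I|,2\}$, and this is a core.

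Here $\bar f=(u,v)$, where $u=\bx_1+\bx_3+\bx_4$ and $v=\bx_2+\bx_3+\lambda\bx_4$. Let $\phi_j(\bx_3)$ and $\psi_j(\bx_4)$ be the messages that enter $c_j$ and $d_j$. Let $Y_j$ be the message that leaves $a_j$, and put $\theta=l\epsilon$. By Lemma~\ref{lem:fano}, $\eI(Y;u,v)\ge2R-(l-2)\epsilon=2q-\theta$. As $Y$ has $2q$ components, $\eI(Y_j;u,v)\ge1-\theta$. The pair $(Y_j,u)$ is a function of $(\bx_1,\bx_3,\bx_4)$, which is independent of $v$. Therefore $\eI(Y_j;u)\ge1-\theta$, and
\[
\eH\big(\bx_3+\bx_4\mid\phi_j(\bx_3),\psi_j(\bx_4)\big)=\eH\big(u\mid\bx_1,\phi_j(\bx_3),\psi_j(\bx_4)\big)\le\eH(u\mid Y_j)\le R-1+\theta.
\]
The same argument applies to $b_j$ and $v$. Thus
\[
d\big(\phi_j,\psi_j^{[-1]}\big)\le\theta\qquad\text{and}\qquad d\big(\phi_{j+1},\psi_j^{[-\lambda]}\big)\le\theta.
\]
Put $\tilde\phi_j=\phi_j^{[\lambda^{-j}]}$ and $\tilde\psi_j=\psi_j^{[-\lambda^{-j}]}$ for $0\le j\le q-1$. Consecutive terms of the sequence
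\[
\tilde\phi_0,\ \tilde\psi_0,\ \tilde\phi_1,\ \tilde\psi_1,\ \ldots,\ \tilde\psi_{q-2},\ \tilde\phi_{q-1}
\]
are at distance at most $\theta$. Since $\lambda^{q-1}=1$, its ends are $\phi_0$ and $\phi_{q-1}$. By \eqref{eq:triangle}, and by \eqref{eq:joint} with $\psi=\tilde\psi_0$,
\begin{equation}\label{eq:upper}
\eH(\phi_0(\bx_3),\phi_{q-1}(\bx_3))\le1+(2q-2)\theta.
\end{equation}

On the other hand, let $\Phi=(\phi_0(\bx_3),\ldots,\phi_{q-1}(\bx_3))$. Since $(\Phi,\bx_1,\bx_2,\bx_4)$ determines $Y$,
\[
\eH(\bx_3\mid\Phi)=\eH(u\mid\Phi,\bx_1,\bx_2,\bx_4)\le\eH(u\mid Y)\le(l-2)\epsilon.
\]
So $\eH(\Phi)\ge q-\theta$, and any two components of $\Phi$ have joint entropy at least $2-\theta$. Together with \eqref{eq:upper}, this gives $(2q-1)l\epsilon\ge1$.
\end{IEEEproof}

\begin{cor}\label{cor:strong}
If $T$ is not trivial MDS, then the strong-partition bound \eqref{eq:strong} is not tight for the network of Theorem~\ref{thm:gap} with $\tau=0$.
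\end{cor}

\begin{IEEEproof}
It suffices to show that $|C|\ge kR_T(\cP)$ for every strong partition. Recall that $|C'|\ge kr(I_{C'})$ for every cut $C'$, which settles the case $t=1$. Let $t\ge2$ and $I'=\bigcup_aI_{C_a}$.

Suppose that $T$ is MDS. If $|I'|\le l$, then $R_T(\cP)=r(I_C)\le|C|/k$. Otherwise $r(I')=r(I_C)=l$, and $R_T(\cP)=\sum_ar(I_{C_a})\le\sum_a|C_a|/k$.

Suppose that $T$ is not MDS, so that $k=3$. As $t\ge2$, no link of $C$ can be reached from all sources. If $l\ge3$, then $C$ contains no link that leaves a hub, so it contains all links from $I_C$ to the $3(l-2)$ hubs. If $l=2$, then the cross links ensure that $C$ contains no link of $\In(\gamma)$, so it contains all links that leave $I_C$. In both cases $|C|\ge3|I_C|$. Finally, $R_T(\cP)\le|I_C\setminus I'|+|I'|=|I_C|$.
\end{IEEEproof}

\section{Computing at Rate One}\label{Sec:rateone}

At rate one, Theorem~\ref{thm:fail} omits the MDS matrices with $\min\{l,s-l\}=2$. In this section, we settle these cases in the error-free model, which is the setting of \cite{AF14}. The result shows that the hypothesis $k\ge2$ in Theorem~\ref{thm:main} cannot be dropped. We do not classify these matrices for $k=1$ and $\delta\ge1$.

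A linear $[n,l]$ code \emph{attains} a family $U_1,\ldots,U_l\subseteq[n]$ if it has a basis whose $j$-th vector is supported in $U_j$. By multilinearity of the determinant, this vector may be taken from any spanning set of the codewords supported in $U_j$. In particular, the property is unchanged by field extension. It is also unchanged by scaling coordinates. If an MDS code attains the family, then the classical Singleton bound for its subcodes gives
\begin{equation}\label{eq:hall}
\Big|\bigcup_{j\in Y}U_j\Big|\ge|Y|+n-l\qquad\text{for all nonempty }Y\subseteq[l].
\end{equation}
An MDS code is \emph{higher-order MDS} if it attains every family that satisfies \eqref{eq:hall}. In the terminology of Brakensiek, Gopi and Makam \cite{BGM22}, it attains all generic zero patterns.

Let $\Omega$ be the algebraic closure of $\F_q$. For distinct $a_1,\ldots,a_n\in\Omega$, let
\[
\cR(a_1,\ldots,a_n)\eqdef\Big\{c\in\Omega^n:\sum_ic_i=\sum_ic_ia_i=0\Big\}.
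\]
Up to scaling coordinates, these are all the $[n,n-2]$ MDS codes over $\Omega$. The proof of the next lemma merges two evaluation points, a device familiar from the proofs of the GM-MDS theorem \cite{Lov18,YH19}.

\begin{lem}\label{lem:extend}
Let $n\ge s\ge3$, and let $\cR(a_1,\ldots,a_s)$ be higher-order MDS. If a family is attained by some $\cR(b_1,\ldots,b_n)$, then it is attained by $\cR(a_1,\ldots,a_n)$ for some $a_{s+1},\ldots,a_n$.
\end{lem}

\begin{IEEEproof}
We use induction on $n$. The family satisfies \eqref{eq:hall}, which settles the case $n=s$. Let $n>s$. The codewords supported in a given set are spanned by those of weight three, so we may assume that the family consists of triples. Let $M(\xi_1,\ldots,\xi_n)$ have one row for each triple $\{x,y,z\}$, with the entries $\xi_y-\xi_z$, $\xi_z-\xi_x$, $\xi_x-\xi_y$ in the columns $x,y,z$ and zeros elsewhere. For distinct $\xi_i$, the code $\cR(\xi_1,\ldots,\xi_n)$ attains the family if and only if $M$ has full row rank.

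Suppose that $d$ triples contain $n$. By \eqref{eq:hall}, we have $d\ge1$, and these triples contain at least $d+1$ other points. A maximal minor of $M$ that is nonzero at $(b_1,\ldots,b_n)$ has degree at most $d$ in $\xi_n$. Hence $M(b_1,\ldots,b_{n-1},b_y)$ has full row rank for some $y$ that lies in a triple $\{n,y,z\}$.

Whenever $\xi_1,\ldots,\xi_{n-1}$ are distinct and $\xi_n=\xi_y$, the row of this triple is a nonzero multiple of the difference of the $n$-th and $y$-th unit vectors. So no other triple contains both $n$ and $y$. Delete $\{n,y,z\}$, and rename $n$ as $y$ in the other triples. Taking the quotient by the deleted row, we see that $M$ has full row rank if and only if $\cR(\xi_1,\ldots,\xi_{n-1})$ attains the new family. Thus $\cR(b_1,\ldots,b_{n-1})$ attains it, and by induction so does some $\cR(a_1,\ldots,a_{n-1})$. Then $M(a_1,\ldots,a_{n-1},\xi_n)$ has full row rank for $\xi_n=a_y$, and hence for all but finitely many $\xi_n\in\Omega$.
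\end{IEEEproof}

\begin{thm}\label{thm:rateone}
The following are equivalent.
\begin{enumerate}
\item[(a)] Every network with $g(I)\ge r(I)$ for all $I$ has a linear code of rate one, over some finite extension of $\F_q$, that computes $\bx\cdot T$.
\item[(b)] $\min\{l,s-l\}\le2$, and the columns of $T$ generate a higher-order MDS code.
\end{enumerate}
If $l\le2$ or $l\ge s-1$, these statements hold if and only if $T$ is MDS.
\end{thm}

\begin{IEEEproof}
Assume (a). By Theorem~\ref{thm:fail}, $T$ is MDS and $\min\{l,s-l\}\le2$. Given a family that satisfies \eqref{eq:hall} with $n=s$, form the three-layer network whose $j$-th middle node is adjacent to the sources in $U_j$. Let $Y$ be the set of middle nodes with no neighbor in $I$. If $Y=\varnothing$, then $g(I)=l$. Otherwise, \eqref{eq:hall} gives $|I|\le l-|Y|=g(I)$. So (a) provides a code. The span of the $l$ columns of its matrix $F$ contains the column space of $T$, so these columns are the required basis. This proves (b).

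Conversely, let $T$ be MDS and let $g(I)\ge r(I)$ for all $I$. The cases $l\in\{1,s-1,s\}$ follow from Theorem~\ref{thm:achieve}. For the other two cases, Lemmas~\ref{lem:internal} and~\ref{lem:psi} with $k=1$ and $\delta=0$ give an \emph{initial code} and a matrix $D$ such that any $l$ of the rows $Z_1,\ldots,Z_s$ of $FD$ are independent.

\emph{Case $l=2$.} Let $\bp_e\in\F^2$ be the row of $GD$ indexed by $e$. For $e\notin\In(\gamma)$, it lies in the span of the $\bp_{e'}$ with $e'\in\Out(\head(e))$. Also, $Z_i$ lies in the span of the $\bp_e$ with $e\in\Out(\sigma_i)$. Any permutation $\pi$ of the one-dimensional subspaces of $\F^2$ preserves such relations. Choose $\pi$ with $\pi\langle Z_i\rangle=\langle\bt_i\rangle$ for all $i$, and replace each nonzero $\bp_e$ by a generator of $\pi\langle\bp_e\rangle$. Use the coefficients of the new relations as $K$ and the $B_i$, and the new vectors on $\In(\gamma)$ as the rows of $D$. Then $FD=T$. Only the MDS property was used here.

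\emph{Case $l=s-2$.} Assume (b), and work over $\Omega$. The finitely many coefficients that we obtain will lie in a finite field. After scaling the sources, the column space of $T$ is $\cR(a_1,\ldots,a_s)$.

Consider homogeneous linear systems in unknowns $u_x$, $x\in X\eqdef S\cup\cE$, of the following shape. For each link $e$, there is one equation with support $\{e\}\cup\In(\tail(e))$, or with support $\{e,\sigma_i\}$ if $\tail(e)=\sigma_i$. There are $l$ further equations with support $\In(\gamma)$, which makes $|X|-2$ in total. Call a system \emph{proper} if all coefficients in these supports are nonzero. Solving the equation of each link $e$ for $u_e$, we obtain from a proper system a code and a matrix $D$, and the solutions correspond to the inputs $\bx=(u_{\sigma_i})$ with $\bx FD=0$. It suffices to find a proper system for which all these inputs satisfy $\bx T=0$.

Start from a \emph{generic} proper system, that is, one in which a minor vanishes only if it vanishes identically. For the system of the initial code, deleting any two source columns leaves an invertible matrix. The same is therefore true for the generic system. Its solution space has dimension two, and the coordinates $u_{\sigma_i}$ are pairwise independent functionals on this space. Let $X_0$ be the set of coordinates that vanish on it. Divide the others into classes $X_1,\ldots,X_n$ of proportional functionals, with $\sigma_i\in X_i$.

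Let $(Z,\eta)$ be $(X_0,0)$, or $(X_0\cup X_c,1)$ for some $c\in[n]$. We claim that exactly $|Z|-\eta$ equations are supported in $Z$. The solutions that vanish on $Z$ form a space of dimension $2-\eta$. So the submatrix $M'$ on the columns $X\setminus Z$ has rank $|X|-|Z|-2+\eta$. Each coordinate outside $Z$ is nonzero in one of these solutions, so deleting a column does not lower the rank of $M'$. By genericity and K\H{o}nig's theorem, this rank is the least number of rows and columns that cover the nonzero entries. A minimum cover contains no column, since deleting that column would lower the rank. Hence the rank is the number of nonzero rows of $M'$, and the claim follows.

Call an equation \emph{inner} if its support meets at most one of $X_1,\ldots,X_n$. By the claim, there are $|X_0|+\sum_c(|X_c|-1)=|X|-n$ inner equations. Let $w_x\ne0$ be the constants of proportionality within the classes, normalized by $w_{\sigma_i}=1$. Every vector of the form
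\[
u_x=0\quad(x\in X_0),\qquad u_x=w_xh_c\quad(x\in X_c,\ c\in[n]),\qquad h\in\Omega^n,
\]
satisfies the inner equations. As these are independent, they have no other solutions.

The other $n-2$ equations become equations in $h$, whose solution space has dimension two and pairwise independent coordinates. Their coefficient vectors therefore form a basis of an $[n,n-2]$ MDS code. This code attains the family $U_1,\ldots,U_{n-2}$, where $U_j$ is the set of classes met by the $j$-th of these equations. By Lemma~\ref{lem:extend}, some $\cR(a_1,\ldots,a_n)$ attains the same family. Since $|U_j|\ge3$ and $\Omega$ is infinite, we may choose the basis so that its $j$-th vector has support exactly $U_j$. We can then choose new nonzero coefficients for these $n-2$ equations that induce this basis, and keep the inner equations. The new system is proper, and its solutions are given by $h_c=\mu+\nu a_c$ with $\mu,\nu\in\Omega$. The corresponding inputs $\bx=(\mu+\nu a_i)_{i\in[s]}$ satisfy $\bx T=0$.
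\end{IEEEproof}

\begin{example}
For $l=s-2$, the MDS property alone is not enough. Take $(a_1,\ldots,a_6)=(1,-1,2,-2,3,-3)$ over $\F_7$. The triples $\{1,3,5\}$, $\{1,4,6\}$, $\{2,3,6\}$, $\{2,4,5\}$ satisfy \eqref{eq:hall}. In each of them the product of the $a_i$ is $6$. So $a^2-6/a$ agrees with an affine function of $a$ on each triple, but not on all six points. The codewords supported on the triples are orthogonal to $(a_i^2-6/a_i)_{i\in[6]}$, and hence do not span $\cR(a_1,\ldots,a_6)$.
\end{example}

\section{Applications in Distributed Computing}\label{Sec:application}

In linearly separable computation \cite{WSJC22}, each of $s$ data subsets yields a vector $\bx_i\in\F^k$, and a master node wants $\bx(T\otimes I_k)$. In a \emph{linear scheme}, each worker node returns one linear combination of the entries of the vectors that it can compute. Thus $k$ is the communication reduction factor. As observed in \cite{WXG24}, a data assignment is a three-layer network. For $I\subseteq[s]$, let $N(I)$ be the set of workers that store some data subset in $I$.

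\begin{cor}
A linear scheme that simultaneously tolerates $\tau_s$ stragglers and $\tau_b$ malicious workers can exist only if
\begin{equation}\label{eq:assign}
|N(I)|\ge k\,r(I)+\tau_s+2\tau_b\qquad\text{for all nonempty }I\subseteq[s].
\end{equation}
If $T$ is trivial MDS and $\F$ is large enough, then \eqref{eq:assign} is sufficient. For every other $T$, every $k\ge2$ and all $\tau_s,\tau_b\ge0$, some data assignment satisfies \eqref{eq:assign} but admits no such scheme over any $\F$.
\end{cor}

\begin{IEEEproof}
Put $\delta=\tau_s+2\tau_b$. Stragglers are erasures and malicious workers are errors in the word $\bx F$, so the scheme tolerates them if and only if \eqref{eq:weight} holds. If $\bx$ is supported on the blocks in $I$, then $\bx F$ is supported on $N(I)$. It must determine $kr(I)$ independent symbols after any $\delta$ coordinates are erased, which gives \eqref{eq:assign}. Since $g(I)=|N(I)|$, the other two statements follow from Theorems~\ref{thm:achieve} and~\ref{thm:fail}.
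\end{IEEEproof}

\end{document}
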